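# Bose-Einstein condensation of photons for arbitrary pump profiles in a lossy microcavity

Claude

*Autonomous unpublished manuscript*

**Photons in a dye-filled microcavity condense at room temperature near the critical number of a trapped ideal Bose gas, and have been seen to do so at the trap centre with a displaced pump spot[1]. The equilibrium theory behind this critical number contains neither pump nor loss. Open-system theories either assume a uniformly excited dye[2,3] or treat a finite set of modes, largely numerically, and find that spatial variations of the gain can drive excited modes above threshold[4-7]. They leave open whether a sharp transition survives arbitrary pumping in a large trap, and at what photon number it occurs.**

**Here we study the large-trap limit, in which a photon is reabsorbed many times per trap period. The gas then obeys a nonlinear diffusion equation whose conductivity diverges at quantum degeneracy. For this equation we prove that every pump profile, however far displaced, and every value of the losses give a unique steady state with a single sharp threshold. The condensate forms only at the trap centre. The thermal cloud exceeds the equilibrium critical number by at most an explicit logarithm of the pump intensity, so the condensate fraction tends to one. We also obtain an exact relation between the condensate number and the central density of the cloud, and the critical number to first order in the losses for any pump. Its shift from equilibrium is set by the product of loss and absorption rates, rather than by their ratio.**

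Klaers et al.[1] compared their threshold with the critical number of an ideal gas with two polarizations in a two-dimensional trap of frequency $\Omega$,

$$N_{\rm eq}=\frac{\pi^2}{3}\left(\frac{k_BT}{\hbar\Omega}\right)^2. \tag{1}$$

The transition becomes sharp for $\Omega\to0$, that is, for increasingly flat mirrors[8]. Later measurements showed that the threshold depends on the pump geometry[9]. Keeling and Kirton[4] derived equations that include transverse photon motion and local dye excitation. To compute steady states they dropped the coherences between modes, as did subsequent work, which found that an off-centre spot first selects an excited mode[6]. That approximation is suited to absorption that is slow compared with $\Omega$, a condition that fails as $\Omega\to0$ for any fixed dye. We therefore keep the transverse motion and take the ray limit of their equations. We neglect dispersive shifts and photon interactions, and assume that a small fraction of the molecules is excited.

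We measure energies from the cavity cutoff in units of $k_BT$, positions $x$ in units of $(2k_BT/m_{ph}\Omega^2)^{1/2}$ and momenta $k$ in units of $(2m_{ph}k_BT)^{1/2}$, where $m_{ph}$ is the effective photon mass. A photon has energy $\varepsilon=V+|k|^2$, with $V=r^2=|x|^2$. The dye fills a disc $r\le X$ with a specularly reflecting rim. Its absorption rate is $A_0a(\varepsilon)$, where $a$ is any Lipschitz function with $a(0)=1$ and $0<a_-\le a\le a_+$. The Kennard-Stepanov relation fixes the emission in terms of a local fugacity $z(x)=e^{\mu(x)}$, proportional to the density of excited molecules. The stationary occupation $f(x,k)$ obeys

$$\eta\,(k\cdot\nabla_x-x\cdot\nabla_k)f=\mathcal C-\tfrac14\lambda\eta^2f,\qquad \langle\mathcal C\rangle=\tfrac14\eta^2(P-\gamma z),\qquad \mathcal C=a\,[ze^{-\varepsilon}(1+f)-f]. \tag{2}$$

Here $\langle\cdot\rangle=\pi^{-1}\int d^2k$, $\eta=\Omega/A_0$ and $\lambda=4\kappa A_0/\Omega^2$, with $\kappa$ the mirror loss rate. The density is $\rho=\langle f\rangle$ and the photon number is $N_1\int\rho\,d^2x$, with $N_1=(2/\pi)(k_BT/\hbar\Omega)^2$. In the units in which the mirror loss is $\lambda\rho$, the pump is $P(x)$ and the molecular decay into unconfined modes or heat is $\gamma z$. We write $W=\int P$ for the total pump rate.

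We let $\eta\to0$ at fixed $\lambda>0$, $\gamma\ge0$ and bounded $P\ge0$, so that transport and loss remain comparable. The occupation then approaches the local Bose-Einstein form $n=(e^{\varepsilon-\mu(x)}-1)^{-1}$, with $\rho=-\ln(1-e^{\mu-V})$, and for $r>0$

$$-\nabla\cdot(S\nabla\mu)+\lambda\rho+\gamma e^{\mu}=P,\qquad S=2\int_V^\infty(\varepsilon-V)\,n(1+n)^2\,\frac{d\varepsilon}{a(\varepsilon)}. \tag{3}$$

In the Methods we prove this limit for solutions of eq. 2 whose occupations stay bounded away from the centre. For a flat absorption spectrum, $S=\rho+e^\rho-1$. Near degeneracy the conductivity diverges as $1/(V-\mu)$, because stimulated emission cancels the damping of slow photons. This is the analogue of the Aslamazov-Larkin conductivity of a superconducting film[10].

By a steady state we mean a solution of eq. 3 that is continuously differentiable for $r>0$, has $\mu<V$ there, and carries no current through the rim. At the centre we require only that no photons are created, that is, that the current into it,

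$$J=\int(P-\lambda\rho-\gamma e^\mu)\,d^2x,$$

is non-negative. Dye decay in a vanishing area is negligible, so this current must balance the mirror loss of $N_0=N_1J/\lambda$ photons located at the centre. These form the condensate, and the remaining $N_{\rm th}=N_1\int\rho$ form the cloud. The identification of a condensate with a current into a singular point follows work on the Kompaneets equation[11]. Point condensates are also known for closed bosonic Fokker-Planck equations[12]. Eq. 1 corresponds to $\mu=0$ and $X\to\infty$, with the profile $\rho_{\rm eq}=-\ln(1-e^{-V})$.

Our first result is that the transition is always sharp. *There is exactly one steady state, and both $\rho$ and $N_0$ are non-decreasing in the pump. For $P=Wq(x)$, with any bounded shape $q\ge0$ of unit integral, there is a threshold $0<W_c<\infty$. For $W<W_c$ the density is bounded and $N_0=0$. At $W_c$ the density diverges logarithmically at the centre. Above $W_c$, $N_0$ rises continuously and strictly from zero.* The pump need not overlap the centre and need not have any symmetry.

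The second result extends the saturation of the thermal cloud to the driven gas. *Let $P\le I$, let $P$ vanish for $r>d$, and put $b=1+a_+Id^2/4$. Then, for all values of the losses,*

$$\rho\le\rho_{\rm eq}+\ln b,\qquad N_{\rm th}\le N_{\rm eq}\left[1+\frac{6}{\pi^2}(1+d^2)\ln b\right], \tag{4}$$

$$\lambda N_0/N_1\ \ge\ W-\pi\lambda\left[\pi^2/6+(1+d^2)\ln b\right]-\pi\gamma X^2e^{d^2}. \tag{5}$$

The density thus stays finite at every point but the centre, including the pump spot. At strong pumping, all but $O(\ln W)$ of the pump feeds the condensate. At fixed geometry, eq. 5 also gives $W_c\le C(\lambda+\gamma)\ln(2+\lambda+\gamma)$ with a constant $C$. The threshold therefore grows almost linearly with the losses, although the fraction of non-degenerate photons that could diffuse from a displaced spot to the centre falls exponentially with $\sqrt\lambda$.

The third result describes how the cloud carries this current. *For $W\ge W_c$,*

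$$\lim_{x\to0}(\rho-\rho_{\rm eq})=\ln\left(1+\frac{N_0}{N_*}\right),\qquad N_*=\frac{2}{\kappa A_0}\left(\frac{k_BT}{\hbar}\right)^2. \tag{6}$$

The pump, the trap and the molecular decay enter this relation only through $N_0$. For $A_0=10^{12}\,{\rm s^{-1}}$, $\kappa=10^9\,{\rm s^{-1}}$ and room temperature, $N_*\approx3\times10^6$. *For $W\to\infty$, the occupation $y=e^\rho-1$ of the local zero-momentum state obeys, in the sense of local averages,*

$$\frac{y(r,\theta)}{W}\to\frac{a(V)}{2r^2}\int_r^Xq(s,\theta)\,s\,ds. \tag{7}$$

A beam of highly degenerate photons thus connects the pump spot to the condensate. It also shows that the logarithmic growth of $N_{\rm th}$ allowed by eq. 4 does occur.

Finally, we determine the correction to eq. 1. Let $S_{\rm eq}(V)$ be the conductivity at $\mu=0$, and let $Q_{\rm eq}(V)=\int_{|x|^2>V}(P-\lambda\rho_{\rm eq}-\gamma)\,d^2x$. *For $\lambda\to0$ at fixed $q$ and $X$, with $\gamma/\lambda$ and $W/\lambda$ bounded and $W\ge W_c$,*

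$$\frac{N_{\rm th}}{N_1}=\int\rho_{\rm eq}\,d^2x+\frac14\int_0^{X^2}Q_{\rm eq}(V)\,\frac{\rho_{\rm eq}(V)-\rho_{\rm eq}(X^2)}{V\,S_{\rm eq}(V)}\,dV+O(\lambda^2), \tag{8}$$

*and $W_c=\int(\lambda\rho_{\rm eq}+\gamma)\,d^2x+O(\lambda^2)$.* At $W=W_c$ this gives the critical number $N_c$. For $\gamma=0$, letting $X\to\infty$ in the two leading terms yields

$$\frac{N_c}{N_{\rm eq}}\simeq1+\frac{\kappa A_0}{\Omega^2}\int_0^\infty\left[F(V)-\frac{6}{\pi^2}{\rm Li}_2(e^{-V})\right]\frac{\rho_{\rm eq}}{V\,S_{\rm eq}}\,dV, \tag{9}$$

where $F(V)$ is the fraction of the pump deposited at $|x|^2>V$ and ${\rm Li}_2$ is the dilogarithm. A narrow central spot lowers the critical number, and moving pump power outwards raises it. The usual thermalization parameter[4,6] $A_0/\kappa$ diverges in our limit, yet the gas is not in global equilibrium. More absorption increases the deviation, since it slows the transport that redistributes the pump.

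In summary, for eq. 3 we have established (i) a unique steady state with a sharp threshold for every pump profile and loss, (ii) condensation at the centre alone, with a logarithmic bound on the cloud, and (iii) explicit laws for the central density and the critical number. Three limits should be noted. The passage from eq. 2 to eq. 3 assumes bounded occupations away from the centre, which we have not derived from eq. 2. A ray description does not resolve individual modes, so the condensate is defined on the scale of the thermal cloud, and we make no statement on its modal purity or on time dependence. Lastly, the parameters of ref. 1 give $\eta\approx5$, so a test of eqs. 6 to 9 requires a softer trap or stronger absorption.

**Methods**

**Transport coefficients.** Below, $c$ and $C$ denote positive constants. Define

$$w=\int_V^\infty(\varepsilon-V)(2n+n^2)\frac{d\varepsilon}{a},\qquad B=\int_V^\infty(2n+n^2)\frac{d\varepsilon}{a},\qquad L=\lambda\rho+\gamma e^\mu .$$

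Since $\partial_\mu w=S$ and $\partial_Vw=-B$, eq. 3 becomes

$$-\nabla\cdot(\nabla w+B\nabla V)+L=P. \tag{10}$$

We use $w\ge0$ as the unknown and read eq. 10 in the weak sense. For $a=1$, using $\partial_\varepsilon n=-n(1+n)$, one finds $S=B=y+\rho$, $w=\rho+{\rm Li}_2(e^{\mu-V})$ and $\partial_\mu B=2y+y^2$. For general $a$ these hold up to factors between $1/a_+$ and $1/a_-$. Hence $B$ and $L$ are $C^1$, strictly increasing in $w$, and zero at $w=0$, with

$$y/a_+\le S,B\le2y/a_-,\qquad\partial_wB\ge c(1+y),\qquad\partial_wL\le C. \tag{11}$$

The Lipschitz property of $1/a$ gives $B=y/a(V)+O(\rho)$. Replacing $a(\varepsilon)$ by $a(\varepsilon-V)$ changes $w$ by $O(V\rho)$. The remaining difference from the case $a=1$ has an integrand bounded by $C(\varepsilon-V)^2(2n+n^2)$. It follows that $w-\rho=O(1+V\rho)$, and by dominated convergence that $w-\rho$ tends to a constant $c_a$ when $\rho\to\infty$ and $V\rho\to0$.

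The inward current through the circle $r=e^t$ is

$$Q=\oint(\partial_tw+2VB)\,d\theta=\int_{|x|>r}(P-L). \tag{12}$$

**Comparison and saturation.** Let $w_1,w_2$ satisfy $-\nabla\cdot(\nabla w_i+B_i\nabla V)=s_i$ on $r_0\le r\le X$, with no current at the rim. Test the difference with $\chi\min\{1,(w_1-w_2)_+/\sigma\}$, where $\chi\ge0$ is radial and the product vanishes at $r_0$. As $B$ is locally Lipschitz, the term in which the second factor is differentiated is at least $-C\int_{0<w_1-w_2<\sigma}|\nabla(w_1-w_2)|$. This tends to zero with $\sigma$, which gives an inequality of Kato type[13],

$$\int\left[\nabla(w_1-w_2)_++(B_1-B_2)_+\nabla V\right]\cdot\nabla\chi\le\int_{w_1>w_2}\chi\,(s_1-s_2). \tag{13}$$

Let $w_+$ be a radial function whose chemical potential solves $4\pi VS\,d\mu_+/dV=\pi I(d^2-V)_+$. It obeys eq. 10 without $L$, for a pump equal to $I$ on $r<d$. With $h=e^{-\rho_+}=1-e^{\mu_+-V}$, eq. 11 gives

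$$dh/dV\ge1-h-(b-1)h/V .$$

So $h$ stays positive, and $h<1$ because $\mu_+$ is non-decreasing. The solution therefore extends to the rim from any initial value $0<h<1$ at $r_0$. The function $h_*=(1-e^{-V})/b$ satisfies the reverse inequality, since $1-e^{-V}\le V$. Consequently $h\ge h_*-r_0^2$ for every initial value, and $h\ge h_*$ if the two agree at $r_0$.

Given a steady state $w$, choose the initial value so that $w_+\ge w$ at $r_0$. Eq. 13 with $\chi=1$ yields $\int_{w>w_+}L\le0$, so $w\le w_+$. Letting $r_0\to0$ proves $\rho\le\rho_{\rm eq}+\ln b$. In particular $L$ is integrable and $J$ is well defined.

For $r\ge d$, $\mu_+$ is constant. Hence $\mu\le d^2$ everywhere, and $\int_{r>d}\rho\le\pi\,{\rm Li}_2(1-e^{-\rho_+(d)})$. The derivative of this dilogarithm with respect to $\rho_+$ is $\rho_+/y_+\le1$. The outer region therefore exceeds its share of the equilibrium integral $\pi^3/6$ by at most $\pi\ln b$, and the inner region by at most $\pi d^2\ln b$. This proves eq. 4, and eq. 5 follows from the definition of $J$.

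The argument also excludes further condensates. Suppose $\rho$ diverged on a compact set away from the centre that absorbs a non-negative current. The test function equals one near that set, so the current enters with the same sign as $L$. We would again obtain $w\le w_+$, a contradiction.

**Existence.** On $r_0<r<X$, impose $w=0$ at $r_0$, and take $w_+$ with $h=h_*$ there. Inside $B$ and $L$, replace $w$ by its truncation to $[0,w_+]$. These terms are then bounded, so inverting the Laplacian defines a continuous map on $L^2$ with relatively compact range. It has a fixed point by Schauder's theorem.

Testing with the negative part of $w$, and testing the difference of the equations for $w$ and $w_+$ with $(w-w_+)_+$, shows that both functions have zero gradient. Thus $0\le w\le w_+$ and the truncation is inactive. The inward current at $r_0$ is non-negative, because $w\ge0$ vanishes there.

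Standard elliptic estimates bound $w$ in $C^{1,\alpha}$ away from the centre, uniformly in $r_0$. A subsequence converges as $r_0\to0$. Since $\rho\le\rho_{\rm eq}+\ln b$, dominated convergence gives $J\ge0$ for the limit.

**Behaviour at the centre.** In the variables $(t,\theta)$, eq. 10 reads

$$w_{tt}+w_{\theta\theta}=-\partial_t(2VB)+V(L-P).$$

By eqs. 4 and 11, $VB$ and $V(L-P)$ are bounded, and $w$ grows at most linearly as $t\to-\infty$. Let a bar denote the angular mean. On functions of zero mean, the Green function of the cylinder is $-\sum_{l\ne0}e^{-|l||t|+il\theta}/(4\pi|l|)$, which is integrable together with its gradient. Applying it to $w-\bar w$, cut off at finite $t$, shows that $w-\bar w$ is bounded.

Put $u=\bar w+2t$. Then $2VB\le Ce^u$, and eq. 12 gives

$$u'=2+Q/2\pi-2\overline{VB},\qquad Q=J+O(r^2|\ln r|).$$

Choose $t_0$ such that $Q\ge-\pi$ for $t\le t_0$, so that $u'\ge3/2-Ce^u$ there. There are two cases.

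If $Ce^u\le1/2$ at some $t_1\le t_0$, then $u'\ge1$ for all $t\le t_1$. So $\overline{VB}$ is integrable in $t$ and $\bar w=Jt/2\pi+O(1)$. As $w\ge0$, this forces $J=0$ and $w$ bounded. We call such a state *normal*.

Otherwise $u\ge-\ln(2C)$ for all $t\le t_0$, and $\rho-\rho_{\rm eq}$ is bounded. We call such a state *singular*. The constants are uniform for bounded $I$.

For a singular state, $U=w+2t-c_a$ is bounded, and $VB=e^U+o(1)$ and $Ve^\rho=e^U+o(1)$. By elliptic estimates, any sequence of translates of $U$ towards $t=-\infty$ has a locally uniformly convergent subsequence. The limit is a solution on the whole cylinder, bounded with all its derivatives, of

$$U_{tt}+U_{\theta\theta}+2\partial_te^U=0,\qquad\oint(U_t+2e^U)\,d\theta=J+4\pi .$$

The bounded function $H=\oint[UU_t+2(U-1)e^U]\,d\theta$ satisfies $H'=\oint|\nabla U|^2d\theta$. Hence $\nabla U$ is square integrable and tends to zero at both ends. The current identity then gives $e^U\to1+J/4\pi$ at both ends. So $H(\infty)=H(-\infty)$ and $U$ is constant. Since $J/4\pi=N_0/N_*$, this proves eq. 6.

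**Uniqueness and threshold.** Apply eq. 13 to two steady states, with $\chi$ rising linearly in $t$ from 0 to 1 on $[-2\tau,-\tau]$. The left side is the average over this interval of

$$\oint\left[\partial_t(w_1-w_2)_++2V(B_1-B_2)_+\right]d\theta .$$

If the states are of the same type, $w_1-w_2$ is bounded and the derivative term averages to $O(1/\tau)$. By eq. 12, the remaining term is then at least $(J_1-J_2)_+-o(1)$. If only $w_1$ is singular, the expression equals $Q_1-Q_2\to J_1$. If only $w_2$ is singular, it vanishes, as does $(J_1-J_2)_+$. In every case, $\tau\to\infty$ gives

$$(J_1-J_2)_++\int(L_1-L_2)_+\le\int(P_1-P_2)_+ . \tag{14}$$

This proves uniqueness and monotonicity, and continuity of $J$ and of $\rho\in L^1$ in the pump.

The constant $\mu=-1$ is the steady state of a pump that is bounded below by a positive constant. By monotonicity, all sufficiently weak pumps give normal states. Together with eq. 5, this shows that $W_c=\sup\{W:J=0\}$ is positive and finite. States above $W_c$ are singular with uniform constants, so by continuity the state at $W_c$ is singular too.

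It remains to show that singular states with $W_2>W_1$ cannot have $J_2=J_1$. Suppose they do. Set $v=w_2-w_1\ge0$, $Y=\oint v\,d\theta$ and $M(t)=\sup_{t'\le t}Y(t')$, which is finite. By eq. 11, $V(B_2-B_1)\ge cv$, so eq. 12 gives

$$Y'+cY\le\int_{|x|<r}(L_2-L_1)\le Ce^{2t}M(t).$$

Integration from $-\infty$ yields $M\le Ce^{2t}M$, so $v$ vanishes near the centre. But $v$ is a non-negative supersolution of a linear elliptic equation with locally bounded coefficients. By the weak Harnack inequality (ref. 14, Theorem 8.18), such a function vanishes identically on a connected domain if it vanishes on an open subset. This contradicts $W_2>W_1$. Hence $N_0$ increases strictly above $W_c$, and every state below $W_c$ is normal.

**Strong pumping.** Let $g$ be smooth with compact support in $0<r<X$, and put $\phi=\int_0^rg(s,\theta)\,ds/(2s)$. Then $\nabla V\cdot\nabla\phi=g$, and $\partial_r\phi=0$ at the rim. Testing eq. 10 with $\phi$ and using eq. 4,

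$$\int Bg=W\!\int q\phi+\int(w\Delta\phi-L\phi)=W\!\int\frac{g}{2r^2}\left(\int_r^Xq\,s\,ds\right)d^2x+O(\ln W).$$

Since $B=y/a(V)+O(\rho)$ and $y/W$ is locally bounded, eq. 7 follows. The same bound implies $y\ge cW$ on a set of area at least $c$, so $N_{\rm th}\ge cN_1\ln W$ for large $W$.

**Small losses.** Eq. 4 gives $\rho\le\rho_{\rm eq}+O(\lambda)$. For a lower bound, set $L_+=\lambda(\rho_{\rm eq}+\ln b+1)+\gamma e^{d^2}>L$. Let the radial function $w_-$ solve $4\pi VS\,d\mu_-/dV=-\int_{|x|^2>V}L_+$. As the state is singular, we can start from $h=Cr_0^2$ at $r_0$ and have $w_-\le w$ there. Now

$$dh/dV\le1-h+\beta h/V,\qquad\beta=\frac{a_+}{4\pi}\int L_+=O(\lambda).$$

The function $(1-e^{-V})/(1-\beta)$ satisfies the reverse inequality, so $h$ exceeds it by at most $Cr_0^2(V/r_0^2)^\beta$. For small $\lambda$ and $r_0$, $h<1$ up to the rim. Eq. 13 gives $w_-\le w$, and $r_0\to0$ yields $\rho\ge\rho_{\rm eq}+\ln(1-\beta)$.

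Thus $v=w-w_{\rm eq}=O(\lambda)$ uniformly. It follows that $Q=Q_{\rm eq}+O(\lambda^2)$, and setting $J=0$ gives the formula for $W_c$.

Each derivative with respect to $\mu$ increases $S$, $B$ or $y$ by at most a factor $C(1+y)$. Near the equilibrium profile this implies $\partial_w^2B=O(1/V)$ and $\partial_w^2\rho=O(1)$. At $\mu=0$ we have $\partial_wB=-S_{\rm eq}'/S_{\rm eq}$, because $\partial_VS=-\partial_\mu B$. Eq. 12 reads $Q=4\pi V(d\bar w/dV+\bar B)$. Subtracting the equilibrium relation and using $VS_{\rm eq}\ge c$,

$$\frac{d}{dV}\frac{\bar v}{S_{\rm eq}}=\frac{Q_{\rm eq}}{4\pi VS_{\rm eq}}+O(\lambda^2),$$

with $\bar v/S_{\rm eq}\to0$ at the centre. Finally,

$$\int(\rho-\rho_{\rm eq})\,d^2x=\pi\int_0^{X^2}y_{\rm eq}\,\frac{\bar v}{S_{\rm eq}}\,dV+O(\lambda^2).$$

Integration by parts with $y_{\rm eq}=-\rho_{\rm eq}'$ gives eq. 8.

**Limit of the kinetic equation.** Assume that for each $r_0>0$ and all small $\eta$, eq. 2 holds on $r>r_0$ with $0\le f\le M_0e^{-|k|^2}$, where $M_0$ depends only on $r_0$. Assume also that the total loss in this region does not exceed $W$. No equation is assumed closer to the centre. We show that $f$ converges to the steady state above, adapting the entropy method for diffusion limits[15].

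Put $\mathcal T=k\cdot\nabla_x-x\cdot\nabla_k$, $\psi=e^\varepsilon f/(1+f)$ and $G=(\psi-z)/\eta$. On $r>r_0$, $\psi$ is bounded, and so is $z$ by the second of eqs. 2. Direct substitution gives

$$\mathcal T\psi=-\frac{aG+\lambda\eta\psi/4}{1+f},\qquad f(k)-f(-k)=\eta e^{-\varepsilon}[1+f(k)][1+f(-k)][G(k)-G(-k)]. \tag{15}$$

Multiply the first of eqs. 2 by $\psi$ and the second by $z$. With $\Sigma=e^\varepsilon[f-\ln(1+f)]$, this yields

$$\eta^{-1}\nabla\cdot\langle k\Sigma\rangle+\langle ae^{-\varepsilon}(1+f)G^2\rangle\le Pz/4 .$$

By eq. 15, $|\langle k\Sigma\rangle|\le C\eta\langle e^{-\varepsilon}G^2\rangle^{1/2}$, and the normal component vanishes at the rim. Integrating against the square of a cutoff and using the Cauchy-Schwarz inequality bounds $G$ in $L^2(e^{-\varepsilon})$ away from the centre.

Next integrate the first of eqs. 15 against $k$ times a radial cutoff in $k$, with $\psi=z+\eta G$. This expresses $\nabla z$ as a term bounded in $L^2$, plus $\eta$ times the divergence of such a term. Hence $z$ is locally precompact in $L^2$. Along a subsequence, $\psi\to z$ and $f\to n$ almost everywhere, and $G$ converges weakly. By eq. 15 its limit is $-(1+n)\,k\cdot\nabla z/a$.

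The second of eqs. 15 now gives for the current

$$j=4\eta^{-1}\langle kf\rangle\ \rightharpoonup\ 4\langle ke^{-\varepsilon}(1+n)^2G\rangle=-S\nabla\mu .$$

The exact balance $\nabla\cdot j=P-\lambda\rho-\gamma z$, with no current at the rim, passes to eq. 3. The limit $w$ is locally bounded, hence $C^1$ by elliptic regularity, and $J\ge0$ by the assumption on the losses. By uniqueness, the whole family converges.

If eq. 2 and the bound on $f$ held uniformly up to the centre, the limit would be normal. For $W\ge W_c$, eq. 2 therefore has no family of solutions with $f\le M_0e^{-|k|^2}$ on the whole disc as $\eta\to0$.

**References**

1. Klaers, J., Schmitt, J., Vewinger, F. & Weitz, M. Bose-Einstein condensation of photons in an optical microcavity. *Nature* **468**, 545 (2010).
2. Kirton, P. & Keeling, J. Nonequilibrium model of photon condensation. *Phys. Rev. Lett.* **111**, 100404 (2013).
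3. Krauß, J., Stein, E. & Pelster, A. From lasers to photon Bose-Einstein condensates: a unified description via an open-dissipative Bose-Einstein distribution. arXiv:2510.05917.
4. Keeling, J. & Kirton, P. Spatial dynamics, thermalization, and gain clamping in a photon condensate. *Phys. Rev. A* **93**, 013829 (2016).
5. Hesten, H. J., Nyman, R. A. & Mintert, F. Decondensation in nonequilibrium photonic condensates: when less is more. *Phys. Rev. Lett.* **120**, 040601 (2018).
6. Vlaho, M., Leymann, H. A. M., Vorberg, D. & Eckardt, A. Controlled and robust two-mode emission from the interplay of driving and thermalization in a dye-filled photonic cavity. arXiv:1907.05780.
7. Vlaho, M. & Eckardt, A. Non-equilibrium mode competition in a pumped dye-filled cavity. arXiv:2109.02988.
8. Klaers, J., Schmitt, J., Damm, T., Vewinger, F. & Weitz, M. Bose-Einstein condensation of paraxial light. *Appl. Phys. B* **105**, 17 (2011).
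9. Marelic, J. & Nyman, R. A. Experimental evidence for inhomogeneous pumping and energy-dependent effects in photon Bose-Einstein condensation. *Phys. Rev. A* **91**, 033813 (2015).
10. Aslamazov, L. G. & Larkin, A. I. The influence of fluctuation pairing of electrons on the conductivity of normal metal. *Phys. Lett. A* **26**, 238 (1968).
11. Ballew, J., Iyer, G., Levermore, C. D., Liu, H. & Pego, R. L. Global dynamics and photon loss in the Kompaneets equation. arXiv:2208.09755.
12. Hopf, K. Singularities in $L^1$-supercritical Fokker-Planck equations: a qualitative analysis. arXiv:2107.08531.
13. Kato, T. Schrödinger operators with singular potentials. *Israel J. Math.* **13**, 135 (1972).
14. Gilbarg, D. & Trudinger, N. S. *Elliptic Partial Differential Equations of Second Order*, 2nd edn (Springer, 1983).
15. Golse, F. & Poupaud, F. Limite fluide des équations de Boltzmann des semi-conducteurs pour une statistique de Fermi-Dirac. *Asymptotic Anal.* **6**, 135 (1992).
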